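# A short proof of Sumi's theorem on random complex Hénon maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sumi proved that a generic i.i.d. random system of complex Hénon maps is mean stable. He also proved that mean stable systems have negative Lyapunov exponents, finitely many minimal sets, a spectral gap, and Julia sets that are almost surely null and continuous in the sequence of maps. We give a short, self-contained proof of the whole theorem. Density follows from the monotonicity of one volume, the operator statements from one inequality, and lower semicontinuity of Julia sets from Harnack's inequality in a disc.

## 1. Introduction

### 1.1. Setting

Let $X$ be the space of maps
$$f(x,y)=(y+a,\ p(y)-\delta x),\qquad a\in\mathbb C,\quad \delta\in\mathbb C\setminus\{0\},$$
where $p$ is a polynomial of degree $d\ge2$. It is topologized as the disjoint union over $d$ of the coefficient spaces. Put
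$$I=[1:0:0],\qquad P=[0:1:0],\qquad Y=Y^+=\mathbb P^2\setminus\{I\},\qquad Y^-=\mathbb P^2\setminus\{P\}.$$
Each $f\in X$ extends to a holomorphic self-map of $Y^+$, and $f^{-1}$ to one of $Y^-$. Distances, balls $B(z,r)$ and norms $\|Dg(z)\|$ refer to the Fubini–Study metric. We write $|\cdot|$ for Euclidean norms and $\operatorname{Leb}$ for Lebesgue measure on $\mathbb C^2$.

For a nonempty compact set $\Gamma\subset X$, let $\Gamma^n$ be the set of compositions of $n$ elements of $\Gamma$, with $\Gamma^0=\{\mathrm{id}\}$. Put $G=\bigcup_{n\ge1}\Gamma^n$, $Gz=\{g(z):g\in G\}$ and $\Gamma A=\bigcup_{f\in\Gamma}f(A)$.

The set $\Gamma$ is *mean stable* (on $Y$) if there are $N\ge1$, $c\in(0,1)$, finitely many nonempty open sets $U_i\subset Y$, and a nonempty compact set $Q\subset\bigcup U_i$ such that:

- **(a)** every $g\in\Gamma^N$ maps each $U_i$ into $Q$ and is $c$-Lipschitz on $U_i$;
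- **(b)** $Gz$ meets $\bigcup U_i$ for every $z\in Y$.

Let $\mathfrak M$ be the space of compactly supported Borel probability measures on $X$. It carries the wH-topology: weak convergence together with Hausdorff convergence of supports. Let $\mathcal{MS}$ consist of those $\tau\in\mathfrak M$ for which $\Gamma=\operatorname{supp}\tau$ is mean stable on $Y^+$ and $\{f^{-1}:f\in\Gamma\}$ is mean stable, in the same sense, on $Y^-$.

Given $\tau$, probabilities and expectations refer to $\tau^{\mathbb Z}$ on $\Gamma^{\mathbb Z}$, and "almost surely" means on a Borel set of full measure. For $\gamma\in\Gamma^{\mathbb Z}$ put
$$\gamma^n=\gamma_{n-1}\circ\dots\circ\gamma_0,\qquad \gamma^{-n}=\gamma_{-n}^{-1}\circ\dots\circ\gamma_{-1}^{-1},$$
$$K_\gamma^\pm=\{z\in\mathbb C^2:(\gamma^{\pm n}z)_{n\ge1}\text{ is bounded}\},\qquad J_\gamma^\pm=\partial K_\gamma^\pm\subset\mathbb C^2 .$$
The transition operator is $M\varphi(z)=\int\varphi(fz)\,d\tau(f)$. We write $C(A)$ for the bounded continuous complex functions on $A$. The Hölder space $C^\alpha(A)$ has norm $\|\varphi\|_\alpha=\|\varphi\|_\infty+[\varphi]_\alpha$. A *minimal set* is a nonempty compact $L\subset Y$ with $\overline{Gz}=L$ for all $z\in L$.

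### 1.2. The theorem

**Theorem** (Sumi [S, Theorem 1.7]). *The set $\mathcal{MS}$ is open and dense in $\mathfrak M$. Every $\tau\in\mathcal{MS}$ has the following properties.*

1. *There is $c_\tau<0$ such that, for each $z\in Y^\pm$, almost surely $\limsup\frac1n\log\|D\gamma^{\pm n}(z)\|\le c_\tau$.*

2. *For each $z\in Y^\pm$, almost surely there is $r>0$ such that $\operatorname{diam}\gamma^{\pm n}(B(z,r))\to0$ exponentially fast.*

3. *For every $\gamma\in\Gamma^{\mathbb Z}$, the set $J_\gamma^\pm$ is closed in $Y^\pm$. Almost surely $\operatorname{Leb}(J^\pm_\gamma)=0$ and $\beta\mapsto J^\pm_\beta$ is continuous at $\gamma$. Continuity means that if $\beta(k)\to\gamma$ in $\Gamma^{\mathbb Z}$, then $J_\gamma^\pm$ is exactly the set of limits in $Y^\pm$ of sequences $z_k\in J^\pm_{\beta(k)}$.*

4. *There is a finite-dimensional subspace $W\ne\{0\}$ of $C(Y)$ with $MW=W$ and the following property. Every neighbourhood of $I$ contains the complement of a compact set $K\subset Y$ with $\Gamma K\subset K$, for which there is a continuous map $\pi_K:C(K)\to W|_K$ satisfying*
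$$\|M^n(\varphi-\pi_K\varphi)\|_\infty\to0\qquad(\varphi\in C(K)).$$

5. *For these $K$ there are $\alpha,\lambda\in(0,1)$ and $C>0$ such that $W|_K\subset C^\alpha(K)$ and*
$$\|M^n(\varphi-\pi_K\varphi)\|_\alpha\le C\lambda^n\|\varphi\|_\alpha\qquad(\varphi\in C^\alpha(K),\ n\ge1).$$

6. *There is at least one minimal set, and there are only finitely many. For each $z\in Y$, almost surely $\gamma^nz$ tends to their union. For each minimal set $L$, the function $T_L(z)=\Pr(\operatorname{dist}(\gamma^nz,L)\to0)$ belongs to $W$ and is locally Hölder on $Y$. It is constant on each component of the Fatou set, the set of points of $Y$ near which $G$ is equicontinuous.*

In the printed statement of [S, Theorem 1.7(3)], the points $I$ and $P$ are interchanged. This is a misprint: the statement proved there (Theorem 3.34(15)) is the one above, and $J_\gamma^+$ always accumulates at $I$, as we show in §6.

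### 1.3. Earlier work

Random holomorphic iteration goes back to Fornæss and Sibony [FS], and on $\mathbb P^k$ to Fornæss and Weickert [FW]. Sumi developed mean stability in dimension one in [S11, S13].

To my knowledge, [S] contains the only previous proof of the theorem. It has three main components.

- Density is deduced from a bifurcation theorem. That theorem counts and matches the minimal sets of a nested family of systems, and uses Carathéodory distances.
- Statements (4)–(6) rest on results from [S11], a decomposition theorem quoted from [Ly], and an analysis of the unimodular eigenfunctions and periods of each minimal set. Separate arguments then give Hölder regularity and exponential convergence.
- Statement (3) uses non-autonomous Green functions, with convergence uniform in the sequence of maps. See [PV, DS] for related constructions.

The general theory of mostly contracting maps of Barrientos and Malicet [BM] offers another route to local contraction, finiteness of minimal sets and quasi-compactness on compact invariant sets. That route would still need separate proofs of density and of (3).

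### 1.4. What is new

The theorem is Sumi's. Our contribution is a proof that dispenses with all three components.

- **Density (§3).** Add noise of radius $s$, and consider the volume of the set of points that cannot leave a fixed bidisc. The system is mean stable unless this monotone function jumps at $s$. No minimal sets or invariant metrics are used.
- **The operator (§5).** One inequality on one absorbing compact set gives both (4) and (5). Eigenfunctions and periods are never analysed.
- **Julia sets (§6).** One application of Harnack's inequality, at a finite time, replaces the Green functions.

Two refinements come at no extra cost. The exceptional noise radii satisfy $\sum s^4<\infty$, and the constants $\alpha,\lambda$ in (5) do not depend on $K$. Sumi's second main theorem, on volume-preserving maps, follows in a few lines (§7). We neither use nor reprove his bifurcation theorem or his finer description of eigenfunctions.

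The proof uses only textbook facts, chiefly Cauchy's estimate, Harnack's inequality, the theorems of Montel, Arzelà–Ascoli and Fubini, and the finite-dimensionality of a normed space with compact unit ball.

Several ideas are borrowed, although we prove everything we need.

- Comparing two noise levels, the Fubini argument, and the plan for upper semicontinuity come from Sumi [S, S11, S13]. Our sets $E_t$ are analogues of his smallest filled-in Julia set.
- Lemma 1 is a version of the classical Hénon filtration [FM].
- The dilation in Proposition 3 is the device of Earle and Hamilton [EH].
- Small moments of derivatives are used as by Le Page [LP] and in [BM].
- Lemma 6 is a case of the Ionescu Tulcea–Marinescu theorem [IM], proved here with the idempotent-limit idea of [dLG].

## 2. Preliminaries

**Reduction to forward time.** The swap $\sigma(x,y)=(y,x)$ exchanges $I$ and $P$, and preserves the metric and Lebesgue measure. The formula
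$$\iota f:=\sigma f^{-1}\sigma:\ (x,y)\mapsto\bigl(y-a,\ (p(y-a)-x)/\delta\bigr)$$
defines a continuous involution of $X$, hence of $\mathfrak M$. Let $\mathcal A$ be the set of $\tau$ whose support is mean stable on $Y$. Then $\mathcal{MS}=\mathcal A\cap\iota\mathcal A$. Moreover, $\sigma$ conjugates the backward iterates of $\gamma$ to the forward iterates of $(\iota\gamma_{-n-1})_{n\in\mathbb Z}$.

It therefore suffices to show that $\mathcal A$ is open and dense, and to prove the forward statements for $\tau\in\mathcal A$.

**The extension to $Y$.** In homogeneous coordinates,
$$f[x:y:t]=[(y+at)t^{d-1}:t^dp(y/t)-\delta xt^{d-1}:t^d].$$
This is holomorphic in $(f,z)\in X\times Y$ and sends the points of $Y\setminus\mathbb C^2$ to $P$. Thus a composition of fixed length, and its derivative, depend continuously on the factors and the point. In particular, for compact $\Gamma$ and fixed $n$, the maps in $\Gamma^n$ are uniformly Lipschitz on each compact subset of $Y$.

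In the chart $(u,v)=(x/y,t/y)$ at $P$ we have $f(u,v)=(O(v),O(v^2))$. Hence
$$Dg(P)=0\quad\text{for every composition $g$ of at least two elements of }X.\tag{2.1}$$

**A filtration.** For $R\ge1$ and $j\ge0$ define
$$\rho[x:y:t]=\frac{|x|}{\max(|y|,R|t|)},\qquad Y_j=\{z\in Y:\rho(z)\le2^{j+1}\}.$$
The $Y_j$ are compact and increasing, their interiors cover $Y$, and their complements form a neighbourhood basis at $I$. The set $Y_0\cap\mathbb C^2$ is the disjoint union of
$$\Delta=\{|x|\le2R,\ |y|\le R\}\qquad\text{and}\qquad V=\{|y|>R,\ |x|\le2|y|\}.$$

**Lemma 1.** *For compact $\Gamma\subset X$ there are $\kappa>0$ and $R\ge1$ such that:*

- *(i) $\Gamma Y_0\subset Y_0$ and $\Gamma Y_{j+1}\subset Y_j$;*
- *(ii) if $f\in\Gamma$ has degree $d$, $(x,y)\in V$ and $(x',y')=f(x,y)$, then $|x'|\le2|y|$ and $|y'|\ge\kappa|y|^d\ge4|y|$.*

*Proof.* On $\Gamma$ the degrees and coefficients are bounded, and the leading coefficients are bounded away from $0$. Choose $\kappa\in(0,1)$, and then $R\ge4/\kappa$, so that every $f\in\Gamma$ satisfies $|a|\le R$ and $|p(y)|\ge\kappa(1+|\delta|)|y|^d$ for $|y|\ge R$. Then $|x'|\le2\max(|y|,R)$ for all $(x,y)$, and
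$$|y|\ge R,\quad |x|\le\kappa|y|^2\quad\Longrightarrow\quad|y'|\ge\kappa|y|^d\ge4|y|.\tag{2.2}$$
This gives (ii).

For (i), suppose $\rho(fz)>2$. Since $\rho(P)=0$, the point $z=(x,y)$ lies in $\mathbb C^2$. We have $|x'|>2R$ and $|x'|>2|y'|$. Therefore $|y|>R$, $|x'|\le2|y|$ and $|y'|<|y|$. By (2.2), $|x|>\kappa|y|^2$, so
$$\rho(z)>\kappa|y|\ge4|y|/R\ge2|x'|/R\ge2\rho(fz).$$
Thus $\rho\circ f\le\max(2,\rho/2)$ on $Y$, which gives (i). ∎

By (ii), $\Gamma V\subset V$, and along any orbit in $V$ we have $y\to\infty$ and $x/y\to0$. So every orbit starting in $Y_0\setminus\Delta$ stays there and tends to $P$. Consequently, for $z\in Y_j$ and $\gamma\in\Gamma^{\mathbb Z}$,
$$z\in K_\gamma^+\iff\gamma^nz\in\Delta\text{ for all }n\ge j,\qquad\quad z\notin K_\gamma^+\iff\gamma^nz\to P.\tag{2.3}$$
In particular,
$$\{(\gamma,z):z\in K_\gamma^+\}\ \text{ is closed in }\Gamma^{\mathbb Z}\times Y.\tag{2.4}$$

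## 3. Openness and density

**Lemma 2.** *A nonempty compact set $\Gamma\subset X$ is mean stable if and only if there are $N\ge1$ and a nonempty compact set $Q\subset Y$ such that:*

- *(A) $\Gamma^NQ\subset Q$, and $\|Dg\|<1$ on $Q$ for all $g\in\Gamma^N$;*
- *(B) $\overline{Gz}$ meets $Q$ for every $z\in Y$.*

*Mean stability is an open condition for the Hausdorff metric. Hence $\mathcal A$ is open.*

*Proof.* Conditions (a) and (b) immediately give (A) and (B). Conversely, assume (A) and (B). We show that every $\Gamma'$ close enough to $\Gamma$, including $\Gamma$ itself, is mean stable. This proves both assertions.

By compactness, choose $c\in(0,1)$ and $0<r<\operatorname{dist}(Q,I)$ so that $\|Dg\|<c$ on the closed $r$-neighbourhood of $Q$ for all $g\in\Gamma^N$. Take $r$ small enough that balls of radius $r$ are geodesically convex. Let $Q'$ be the closed $\frac{1+c}2r$-neighbourhood of $Q$, and cover it by finitely many balls $U_i=B(q_i,r)$ with $q_i\in Q$.

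If $\Gamma'$ is close to $\Gamma$, every $g\in(\Gamma')^N$ satisfies $\|Dg\|<c$ on $U_i$ and $\operatorname{dist}(gq_i,Q)<\frac{1-c}2r$. So $g$ is $c$-Lipschitz on $U_i$ and maps it into $Q'$. This is (a).

For (b), apply Lemma 1 to a compact neighbourhood of $\Gamma$. It then suffices to treat $z\in Y_0$. By (B), some composition of elements of $\Gamma$ sends $z$ into the open set $\bigcup U_i$. This persists when $z$ and the factors are slightly perturbed. Since $Y_0$ is compact, finitely many compositions suffice, and (b) holds for all $\Gamma'$ near $\Gamma$. ∎

The space $X$ is invariant under adding constant vectors. For a nonempty compact $\Gamma\subset X$ put
$$\Gamma_s=\{f+v:\ f\in\Gamma,\ v\in\mathbb C^2,\ |v|\le s\}.$$

**Proposition 3.** *The set $S$ of $s\in(0,1)$ for which $\Gamma_s$ is not mean stable satisfies $\sum_{s\in S}s^4<\infty$. In particular, it is countable.*

*Proof.* Apply Lemma 1 to $\Gamma_1$. For $0<t\le1$ let
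$$E_t=\{z:\ gz\in\Delta\text{ for all }g\in\Gamma_t^n\text{ and all }n\ge0\}.$$
These compact, possibly empty, subsets of $\Delta$ decrease as $t$ increases, and $\Gamma_tE_t\subset E_t$. Let $\omega$ be the volume of the unit ball of $\mathbb C^2$.

*Claim: if $s<t$ and $\operatorname{Leb}(E_s\setminus E_t)<\omega s^4$, then $\Gamma_s$ is mean stable.*

We apply Lemma 2 to the compact $\Gamma_s$-invariant set $Q=\{P\}\cup\Gamma_sE_t$.

*Condition (B).* We may assume $z\in Y_0$. If $z\notin E_s$, some $\Gamma_s$-orbit of $z$ meets $Y_0\setminus\Delta$, and so tends to $P$. If $z\in E_s$, then $\Gamma_s\{z\}$ is a subset of $E_s$ containing a Euclidean ball of radius $s$. By the volume assumption it meets $E_t$. One more step leads into $Q$.

*Condition (A).* Let $\eta=(t-s)/\operatorname{diam}\Delta$, using the Euclidean diameter. Take $z_0\in\Gamma_sE_t$ and $f_1,\dots,f_n\in\Gamma_s$, and put $z_i=f_i(z_{i-1})\in E_t$. Define polynomial maps
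$$F_i(w)=f_i(w)+\eta\,(f_i(w)-z_i).$$
If $w\in E_t$, then $f_i(w)$ and $z_i$ lie in $\Delta$, so $|F_i(w)-f_i(w)|\le t-s$. Hence $F_i(w)\in\Gamma_t\{w\}\subset E_t$.

The set $E_t$ contains the Euclidean ball of radius $t-s$ about $z_0$. So $F_n\circ\dots\circ F_1$ maps this ball into $\Delta$. Since $F_i(z_{i-1})=z_i$ and $DF_i=(1+\eta)Df_i$, Cauchy's estimate gives
$$(1+\eta)^n\,|D(f_n\circ\dots\circ f_1)(z_0)|\le\frac{\operatorname{diam}\Delta}{t-s}.$$
The Euclidean and Fubini–Study metrics are comparable on $\Delta$. Together with (2.1), this gives (A) for large $N$ and proves the claim.

By the claim, the nonincreasing function $t\mapsto\operatorname{Leb}(E_t)$ has a jump of size at least $\omega s^4$ at each $s\in S$. Therefore $\omega\sum_{s\in S}s^4\le\operatorname{Leb}(\Delta)$. ∎

Now let $\tau\in\mathfrak M$ have support $\Gamma$. Let $\tau_s$ be the law of $f+sv$, where $f$ has law $\tau$ and $v$ is independent and uniform in the unit ball. Then $\operatorname{supp}\tau_s=\Gamma_s$, and $\tau_s\to\tau$ as $s\to0$. Taking $s\notin S$ shows that $\mathcal A$ is dense.

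## 4. Contraction and minimal sets

In §§4–6, fix $\tau\in\mathcal A$, its support $\Gamma$, the data $N,c,U_i,Q$ of mean stability, and the filtration of Lemma 1 for $\Gamma$. The letter $C$ denotes constants that may change from line to line.

Choose $0<r<\operatorname{dist}(Q,I)$ such that each ball $B(q,r)$, $q\in Q$, lies in some $U_i$. Put
$$\Omega=\bigcup_{q\in Q}B(q,r),\qquad\theta=c^{1/N}.$$
A map $g\in\Gamma^N$ is $c$-Lipschitz on $B(q,r)$ and sends it into $B(gq,r)$, where $gq\in Q$. Iterate this, using a uniform Lipschitz bound on $\overline\Omega$ for the fewer than $N$ factors left over. We obtain:
$$\text{every }g\in\Gamma^n\text{ is }C\theta^n\text{-Lipschitz on each }B(q,r),\ q\in Q.\tag{4.1}$$

**Lemma 4.** *Let $O\subset Y$ be an open set that meets $Gz$ for every $z\in Y$, and let $\nu_z=\inf\{n\ge0:\gamma^nz\in O\}$. There is $\xi\in(0,1)$ such that $\Pr(\nu_z>n)\le C\xi^n$ for all $z\in Y_0$. For every $z\in Y$, almost surely $\nu_z<\infty$.*

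*Proof.* Each $z\in Y_0$ is sent into $O$ by a composition of elements of $\Gamma$. This persists when $z$ and the factors vary in small neighbourhoods, and the neighbourhoods of the factors have positive $\tau$-measure. By compactness there are $k\ge1$ and $\varepsilon\in(0,1)$ with $\Pr(\nu_z\le k)\ge\varepsilon$ for all $z\in Y_0$. Since $Y_0$ is invariant, independence gives $\Pr(\nu_z>lk)\le(1-\varepsilon)^l$. The last assertion follows because $\Gamma^jY_j\subset Y_0$. ∎

**Proof of (1) and (2).** Put
$$Z_\gamma=\{z\in Y:\gamma^nz\notin\Omega\text{ for all }n\ge0\}.$$
By (a) and (b), Lemma 4 applies to $O=\Omega$. Hence
$$\{(\gamma,z):z\in Z_\gamma\}\text{ is closed, and }\Pr(z\in Z_\gamma)=0\text{ for every }z\in Y.\tag{4.2}$$
If $z\notin Z_\gamma$, some $\gamma^k$ maps a small ball about $z$ into one of the balls $B(q,r)$. By (4.1),
$$z\notin Z_\gamma\ \Longrightarrow\ \text{on some fixed ball about }z,\ \gamma^n\text{ has Lipschitz constant }O(\theta^n).\tag{4.3}$$
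This proves (2), and (1) with $c_\tau=\log\theta$. ∎

**Proof of (6), first part.** Minimal sets are invariant, distinct ones are disjoint, and $\{P\}$ is one. By (a) and (b), each minimal set $L$ contains a point $q_L\in Q$. Two minimal sets meeting the same ball $B(q,r)$ are at distance zero by (4.1), so they coincide. Finitely many such balls cover $Q$. Hence there are finitely many minimal sets.

For each $z\in Y$, the compact invariant set $\overline{Gz}$ contains a minimal set, by Zorn's lemma. So Lemma 4 applies to $O=\bigcup_LB(q_L,r)$. By (4.1), an orbit entering $B(q_L,r)$ tends to $L$. Thus
$$\text{for every }z\in Y,\text{ almost surely }\gamma^nz\text{ tends to exactly one minimal set.}\tag{4.4}$$

Let $z$ be in the Fatou set. For $w$ near $z$, the quantity $\sup_{g\in G}\operatorname{dist}(gz,gw)$ is smaller than the distance between any two distinct minimal sets. By (4.4), the orbits of $z$ and $w$ almost surely tend to the same minimal set. So $T_L$ is locally constant on the Fatou set, hence constant on its components. ∎

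The remaining assertions about $T_L$ are proved at the end of §5.

## 5. The transition operator

In Lemmas 5 and 6, all functions are defined on $Y_0$. The operator $M$ does not increase the supremum norm, and it is bounded on each $C^\alpha(Y_0)$.

**Lemma 5.** *There are $\alpha,\mu\in(0,1)$ such that*
$$\|M^n\varphi\|_\alpha\le C\bigl(\mu^n\|\varphi\|_\alpha+\|\varphi\|_\infty\bigr)\qquad(\varphi\in C^\alpha(Y_0),\ n\ge0).\tag{5.1}$$

*Proof.* Let $\Lambda\ge1$ bound $\|Df\|$ on $Y_0$ for $f\in\Gamma$. Take $\nu_z$ and $\xi$ from Lemma 4 with $O=\Omega$. The chain rule and (4.1) give
$$\|D\gamma^n(z)\|\le C\theta^n(\Lambda/\theta)^{\nu_z}\qquad(z\in Y_0,\ n\ge0).$$
Choose $\alpha\in(0,1)$ with $(\Lambda/\theta)^\alpha\xi<1$. Then $\mathbb E\|D\gamma^n(z)\|^\alpha\le C\theta^{\alpha n}$, uniformly on $Y_0$. Fix a value $n=m\ge1$ for which this is at most $1/4$.

The functions $\|Dg\|^\alpha$, $g\in\Gamma^m$, are equicontinuous on a compact neighbourhood of $Y_0$. By the mean value inequality, there is $\varepsilon>0$ such that
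$$\operatorname{dist}(gz,gw)^\alpha\le\bigl(\|Dg(z)\|^\alpha+\tfrac14\bigr)\operatorname{dist}(z,w)^\alpha$$
whenever $g\in\Gamma^m$, $z,w\in Y_0$ and $\operatorname{dist}(z,w)\le\varepsilon$. Take expectations for such pairs, and use the supremum norm for all other pairs. This gives
$$[M^m\varphi]_\alpha\le\tfrac12[\varphi]_\alpha+2\varepsilon^{-\alpha}\|\varphi\|_\infty .$$
Iteration gives (5.1) with $\mu=2^{-1/m}$. ∎

**Lemma 6.** *Some subsequence of $(M^n)$ converges strongly on $C(Y_0)$ to a projection $\Pi$ with the following properties.*

- *(i) $\|M^n(\varphi-\Pi\varphi)\|_\infty\to0$ for all $\varphi\in C(Y_0)$.*
- *(ii) The range $W_0$ of $\Pi$ is a finite-dimensional subspace of $C^\alpha(Y_0)$, on which $M$ is a bijective isometry for $\|\cdot\|_\infty$.*
- *(iii) There is $\lambda\in(0,1)$ with $\|M^n(\varphi-\Pi\varphi)\|_\alpha\le C\lambda^n\|\varphi\|_\alpha$ for all $\varphi\in C^\alpha(Y_0)$ and $n\ge0$.*

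*Proof.* By (5.1) and Arzelà–Ascoli, $(M^n\varphi)$ is relatively compact in $C(Y_0)$ for each $\varphi\in C^\alpha$. The space $C^\alpha$ contains a countable dense subset of $C(Y_0)$, and $\|M^n\|\le1$ on $C(Y_0)$. By a diagonal argument, every sequence of powers of $M$ has a strongly convergent subsequence.

Choose $n_i$ such that $M^{n_i}$ converges strongly to an operator $A$ and $m_i=n_{i+1}-n_i\to\infty$. Let $\Pi$ be the strong limit of a subsequence of $(M^{m_i})$. It commutes with $M$.

(i) Passing to the limit in $M^{n_{i+1}}=M^{n_i}M^{m_i}$ gives $A=A\Pi$. So the nonincreasing sequence $\|M^n(\varphi-\Pi\varphi)\|_\infty$ tends to zero along $(n_i)$, and therefore tends to zero. Taking $n=m_i$ now gives $\Pi(1-\Pi)=0$. Thus $\Pi$ is a projection.

(ii) Passing to the limit in (5.1) gives $\|\Pi\varphi\|_\alpha\le C\|\varphi\|_\infty$, first for $\varphi\in C^\alpha$ and then, by density, for all $\varphi\in C(Y_0)$. So the unit ball of the closed subspace $W_0\subset C(Y_0)$ is compact, and $\dim W_0<\infty$. For $\psi\in W_0$, taking the limit along the chosen subsequence,
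$$\|\psi\|_\infty=\lim\|M^{m_i}\psi\|_\infty\le\|M\psi\|_\infty\le\|\psi\|_\infty .$$
Hence $M:W_0\to W_0$ is an isometry, and so is bijective.

(iii) The unit ball of $C^\alpha$ is relatively compact in $C(Y_0)$, so the convergence in (i) is uniform on it. For $\|\varphi\|_\alpha\le1$ put $u=\varphi-\Pi\varphi$. By (5.1), the norms $\|M^nu\|_\alpha$ are uniformly bounded, and
$$\|M^{2n}u\|_\alpha\le C\bigl(\mu^n\|M^nu\|_\alpha+\|M^nu\|_\infty\bigr)\to0$$
uniformly in $\varphi$. So some power of $M(1-\Pi)$ has norm less than $1$ on $C^\alpha$. Since $(M(1-\Pi))^n=M^n(1-\Pi)$ for $n\ge1$, (iii) follows. ∎

**Proof of (4) and (5).** Since $\Gamma^jY_j\subset Y_0$, the formula $M_j\varphi(z)=\mathbb E\,\varphi(\gamma^jz)$ defines an operator $M_j:C(Y_0)\to C(Y_j)$ of norm $1$. It is also bounded from $C^\alpha(Y_0)$ to $C^\alpha(Y_j)$. By independence,
$$M_{j+1}\varphi=M_jM\varphi=MM_j\varphi\quad\text{on }Y_j.\tag{5.2}$$
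Extend each $\psi\in W_0$ to $Y$ by
$$\widehat\psi=M_j\,(M|_{W_0})^{-j}\psi\quad\text{on }Y_j .$$
By (5.2), these definitions are consistent and $M\widehat\psi=\widehat{M\psi}$. The function $\widehat\psi$ is bounded by $\|\psi\|_\infty$ and is $\alpha$-Hölder on every $Y_j$. Therefore
$$W=\{\widehat\psi:\psi\in W_0\}$$
is a finite-dimensional subspace of $C(Y)$. It contains the constants and satisfies $MW=W$.

Given a neighbourhood of $I$, take $K=Y_j$ with $j$ large. For $\varphi\in C(K)$ put $\varphi_0=\varphi|_{Y_0}$ and $\pi_K\varphi=\widehat{\Pi\varphi_0}\,|_K$. Then $\pi_K$ is a projection onto $W|_K$ that commutes with $M$ and is bounded from $C(K)$ to $C^\alpha(K)$. For $n\ge j$,
$$M^n(\varphi-\pi_K\varphi)=M_j\,M^{n-j}(\varphi_0-\Pi\varphi_0).$$
So (4) and (5) follow from Lemma 6(i) and (iii), after enlarging $C$ to cover $n<j$. ∎

The constants $\alpha$ and $\lambda$ do not depend on $K$. The spectrum of $M$ on $C^\alpha(K)$ consists of finitely many eigenvalues of modulus $1$ and a subset of the closed disc of radius $\lambda$. This is the spectral gap.

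**Proof of (6), second part.** Choose $\varphi\in C(Y)$ equal to $1$ on $L$ and to $0$ on the other minimal sets. By (4.4) and dominated convergence, $M^n\varphi\to T_L$ pointwise on $Y$. Hence $MT_L=T_L$, and $\psi:=T_L|_{Y_0}$ equals $\Pi(\varphi|_{Y_0})\in W_0$. Since $M\psi=\psi$, on each $Y_j$ we have
$$T_L=M^jT_L=M_j\psi=\widehat\psi .$$
Thus $T_L\in W$, and $T_L$ is locally Hölder. ∎

## 6. Julia sets: proof of (3)

By (2.4), $K_\gamma^+$ is closed in $Y$. So $J_\gamma^+=K_\gamma^+\setminus\operatorname{int}K_\gamma^+$ is closed in $Y$.

**Measure zero.** Let $z\in K_\gamma^+\setminus Z_\gamma$. By (4.3), the orbits of nearby points are asymptotic to the orbit of $z$, which eventually stays in $\Delta$. They cannot tend to $P$, so $z\in\operatorname{int}K_\gamma^+$ by (2.3). Therefore
$$J_\gamma^+\subset K_\gamma^+\cap Z_\gamma\qquad\text{for every }\gamma\in\Gamma^{\mathbb Z}.\tag{6.1}$$
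By (4.2) and Fubini's theorem, the Borel set
$$\mathcal D=\{\gamma:\operatorname{Leb}(Z_\gamma\cap\mathbb C^2)=0\}$$
has full measure. For $\gamma\in\mathcal D$ we get $\operatorname{Leb}(J^+_\gamma)=0$.

**Upper semicontinuity at $\gamma\in\mathcal D$.** We first show that equality holds in (6.1). Let $z\in\operatorname{int}K_\gamma^+$, and take a small open ball $B\subset K_\gamma^+$ about $z$. By (2.3), $\gamma^n(B)\subset\Delta$ for all large $n$. So $(\gamma^n|_B)$ is a normal family.

Since $\gamma\in\mathcal D$, the ball contains a point $w\notin Z_\gamma$. By (4.3), every limit map of the sequence is constant near $w$, hence constant on $B$. Thus $\operatorname{dist}(\gamma^nz,\gamma^nw)\to0$. Once the orbit of $w$ has entered $\Omega$, its distance to $Q$ is at most $c^lr$ after $lN$ further steps. So the orbit of $z$ also enters $\Omega$, that is, $z\notin Z_\gamma$. This proves equality.

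The set $\{(\beta,z):z\in K_\beta^+\cap Z_\beta\}$ is closed, by (2.4) and (4.2). Its fibre over any $\beta$ contains $J_\beta^+$, and its fibre over $\gamma$ equals $J_\gamma^+$. So if $\beta(k)\to\gamma$ and $z_k\in J^+_{\beta(k)}$ converges in $Y$, the limit lies in $J_\gamma^+$.

**Lower semicontinuity at every $\gamma$.** Put $h(x,y)=\log\max(1,|x|,|y|)$. By compactness of $\Gamma$ and Lemma 1(ii), there is $b>0$ such that each $f\in\Gamma$, of degree $d$, satisfies $h\circ f\le dh+b$ on $\mathbb C^2$ and $h\circ f\ge dh-b$ on $V$. Since $d\ge2$,
$$h\circ f+b\le d\,(h+b)\ \text{ on }\mathbb C^2,\qquad h\circ f-b\ge d\,(h-b)\ \text{ on }V.\tag{6.2}$$

**Lemma 7.** *Let $\beta\in\Gamma^{\mathbb Z}$ and $z,w\in\mathbb C^2$. Suppose that, for some $n\ge0$,*
$$\beta^nw\in V\qquad\text{and}\qquad h(\beta^nw)-b>3\bigl(h(\beta^nz)+b\bigr).\tag{6.3}$$
*Then $J_\beta^+$ meets the disc $\Sigma=\{z+\zeta(w-z):\zeta\in\mathbb C,\ |\zeta|\le2\}$.*

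*Proof.* By (6.2) and $\Gamma V\subset V$, condition (6.3) persists for all larger $n$.

Suppose $\Sigma$ misses $J_\beta^+$. As $\Sigma$ is connected and $w\notin K_\beta^+$, it misses $K_\beta^+$. Choose $j$ with $\Sigma\subset Y_j$. The compact sets $\Sigma\cap(\beta^n)^{-1}(\Delta)$, $n\ge j$, decrease and have empty intersection. Hence $\beta^n(\Sigma)\subset V$ for all large $n$.

By Lemma 1(ii), for all large $n$ the function $h\circ\beta^n$ on $\Sigma$ is the logarithm of the modulus of the second coordinate of $\beta^n$. It is therefore positive and harmonic in $\zeta$. Harnack's inequality gives $h(\beta^nw)\le3h(\beta^nz)$, contradicting (6.3). ∎

First take $n=0$, $z=(x,0)$ and $w=(x,y)$ with $|y|$ large. The lemma shows that every $J_\beta^+$ meets every vertical line. In particular, $J_\beta^+$ is nonempty. Being unbounded and closed in $Y$, it accumulates at $I$, as claimed in §1.2.

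Now let $z\in J_\gamma^+$. Pick $w\in\mathbb C^2\setminus K_\gamma^+$ as close to $z$ as we wish, and $j$ with $w\in Y_j$. The orbit of $z$ is bounded and that of $w$ tends to $P$. So (6.3) holds for $\beta=\gamma$ and some $n\ge j$. For this $n$, the condition $\beta^nw\in V$ is equivalent to the open condition $\beta^nw\notin\Delta$. Hence (6.3) holds for all $\beta$ near $\gamma$.

By Lemma 7, $J_\beta^+$ then has a point within Euclidean distance $2|w-z|$ of $z$. Thus, if $\beta(k)\to\gamma$, a nearest point $z_k\in J^+_{\beta(k)}$ to $z$ satisfies $z_k\to z$.

This proves (3) and completes the proof of the theorem. ∎

## 7. The volume-preserving case

Let $X_1=\{f\in X:\delta=1\}$, and let $\mathfrak M(X_1)\subset\mathfrak M$ consist of the measures supported in $X_1$.

**Corollary** (Sumi [S, Theorem 1.10]). *The set $\mathcal{MS}\cap\mathfrak M(X_1)$ is open and dense in $\mathfrak M(X_1)$. Let $\tau$ belong to this set. For each $z\in Y^+$, almost surely $\gamma^nz\to P$. For each $z\in Y^-$, almost surely $\gamma^{-n}z\to I$. Almost surely $K_\gamma^\pm=J_\gamma^\pm$ and $\operatorname{Leb}(K_\gamma^\pm)=0$.*

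*Proof.* Both $\iota$ and the addition of constant vectors preserve $X_1$. So §§2–3 give openness and density, and reduce the rest to forward time.

Since $\det D\gamma^n=1$, the contraction (4.3) is impossible along a bounded orbit. Hence $K_\gamma^+\subset Z_\gamma$. The convergence to $P$ now follows from (4.2) and (2.3). For $\gamma\in\mathcal D$, the closed set $K_\gamma^+$ is null, so it equals its boundary. ∎

## References

- **[BM]** P. G. Barrientos and D. Malicet, *Mostly contracting random maps*, arXiv:2412.03729.
- **[dLG]** K. de Leeuw and I. Glicksberg, *Applications of almost periodic compactifications*, Acta Math. 105 (1961), 63–97.
- **[DS]** T.-C. Dinh and N. Sibony, *Rigidity of Julia sets for Hénon type maps*, arXiv:1301.3917.
- **[EH]** C. J. Earle and R. S. Hamilton, *A fixed point theorem for holomorphic mappings*, Proc. Sympos. Pure Math. 16 (1970), 61–65.
- **[FM]** S. Friedland and J. Milnor, *Dynamical properties of plane polynomial automorphisms*, Ergodic Theory Dynam. Systems 9 (1989), 67–99.
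- **[FS]** J. E. Fornæss and N. Sibony, *Random iterations of rational functions*, Ergodic Theory Dynam. Systems 11 (1991), 687–708.
- **[FW]** J. E. Fornæss and B. Weickert, *Random iteration in $\mathbb P^k$*, Ergodic Theory Dynam. Systems 20 (2000), 1091–1109.
- **[IM]** C. T. Ionescu Tulcea and G. Marinescu, *Théorie ergodique pour des classes d'opérations non complètement continues*, Ann. of Math. 52 (1950), 140–147.
- **[LP]** É. Le Page, *Théorèmes limites pour les produits de matrices aléatoires*, Lecture Notes in Math. 928 (1982), 258–303.
- **[Ly]** M. Lyubich, *Entropy properties of rational endomorphisms of the Riemann sphere*, Ergodic Theory Dynam. Systems 3 (1983), 351–385.
- **[PV]** R. Pal and K. Verma, *Dynamical properties of families of holomorphic mappings*, arXiv:1504.03431.
- **[S]** H. Sumi, *Random dynamical systems of polynomial automorphisms on $\mathbb C^2$*, arXiv:2408.03577. Numbering refers to the version dated July 14, 2026.
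- **[S11]** H. Sumi, *Random complex dynamics and semigroups of holomorphic maps*, Proc. London Math. Soc. 102 (2011), 50–112.
- **[S13]** H. Sumi, *Cooperation principle, stability and bifurcation in random complex dynamics*, Adv. Math. 245 (2013), 137–181.
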